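# The Wecken problem for $n$-valued maps of surfaces, and the minimum number of fixed points on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$, a compact connected surface has the Wecken property for $n$-valued maps if and only if its fundamental group is finite. In particular the property fails on the torus, the Klein bottle, the annulus and the Möbius band, where it holds for single-valued maps. We also determine the minimum number of fixed points in every homotopy class of $n$-valued maps of the torus. When nonzero, it is the wrapping number of a closed braid in the 3-torus, whereas the Nielsen number sees only winding numbers. The minimum is computable, and for $n=2$ it has a closed formula. This completes the determination of the minimum number of fixed points of $n$-valued maps on nilmanifolds.

## 1. Introduction

Let $D_n(X)$ and $\mathrm{Conf}_n(X)$ be the spaces of unordered and ordered configurations of $n$ distinct points of $X$. An *$n$-valued map* of $X$ is a continuous map $f:X\to D_n(X)$. Locally it consists of $n$ single-valued *branches*. It is *split* if the branches are globally defined. A point $x$ is *fixed* if $x\in f(x)$.

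The basic problem is to find $MF(f)$, the least number of fixed points of an $n$-valued map homotopic to $f$. Schirmer [S1] defined a Nielsen number $N(f)\le MF(f)$ and showed that $N(f)=\sum N(f_i)$ for a split map $f=\{f_1,\dots,f_n\}$. The space $X$ has the *Wecken property for $n$-valued maps* if $N(f)=MF(f)$ for all $f$.

### Previous results

The Wecken property for $n$-valued maps holds for:

- compact triangulable manifolds of dimension at least 3 (Schirmer [S2]);
- the circle (Brown [Br]);
- the disc, the projective plane and, for $n\ge3$, the sphere (Gonçalves–Guaschi [GG1]);
- the sphere for $n=2$ (Brown–Crabb–Ericksen–Stimpson [BCES]).

For $n=1$, a compact surface has the property exactly when its Euler characteristic is nonnegative. The counterexamples are due to Jiang [Ji], who introduced braids into this problem.

Deconinck and Dekimpe [DD] computed $N(f)$ for affine $n$-valued maps of nilmanifolds. Dekimpe and De Weerdt showed that not every $n$-valued torus map is homotopic to an affine one [DW1], and they computed $N(f)$ for all $n$-valued maps of infra-solvmanifolds [DW2]. Gonçalves, Maués and Vendrúscolo [GMV] expressed $N(f)$ through Nielsen coincidence numbers on any closed manifold. So $MF(f)$ is known on every nilmanifold except the 2-torus.

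Gonçalves and Guaschi [GG2, §1] asked two questions about surfaces.

1. If every branch of a split map can be deformed to be fixed point free, can the $n$-valued map be so deformed?
2. Does $MF(f)=N(f)$ hold, in particular on the torus?

They expected a negative answer to the first, and gave sufficient conditions for a split 2-valued torus map to be deformable to a fixed point free map. To my knowledge both questions have remained open.

### New results

**Theorem A.** *Let $S$ be a compact connected surface with infinite fundamental group, orientable or not, with or without boundary. For all $n\ge2$ and $k\ge1$ there is a split $n$-valued map $f$ of $S$ with $MF(f)\ge k$, each of whose branches is homotopic to a fixed point free map. In particular $N(f)=0$.*

*Hence, for each $n\ge 2$, the compact connected surfaces with the Wecken property for $n$-valued maps are exactly the disc, the sphere and the projective plane.*

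On the torus we find the invariant that replaces $N(f)$. Write $S^1=\mathbb R/\mathbb Z$ and $T=\mathbb R^2/\mathbb Z^2$. A smooth loop $\beta:S^1\to D_m(T)$ defines a *closed braid*
$$L=\{(z,t):z\in\beta(t)\}\subset M=T\times S^1.$$
Let $\gamma\subset T$ be a circle subgroup and let $F=\gamma\times S^1$.

- The *wrapping number* $\mathrm{wr}(L,F)$ is the minimum of $\#(E\cap L)$ over embedded tori $E\subset M$ that are homologous to $F$ and transverse to $L$.
- The *crossing number* $\mathrm{cr}_\gamma(\beta)$ is the minimum of $\sum_t\#(\beta'(t)\cap\gamma)$ over loops $\beta'$ freely homotopic to $\beta$. A minimizer can be taken smooth, with transverse crossings at distinct times.

Call a smooth $n$-valued map $f$ of $T$ *monotone* if there are a primitive vector $a\in\mathbb Z^2$ and a primitive character $\xi:T\to S^1$ such that, for every local branch $f_i$, the derivative of $\xi(f_i(x)-x)$ in the direction $a$ never vanishes.

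In that case the graph of $f$ meets the 3-torus
$$M=\{(x,z)\in T\times T:\xi(z-x)=0\}$$
transversely in a link $L$. Complete $a$ to a basis $a,b$ and write $x=sa+tb$. Then $L$ is transverse to the levels of $t$, so it is the closed braid of a loop $\beta$. The diagonal $\Delta$ lies in $M$ and has the form $\gamma\times S^1$.

**Theorem B.** *Every $n$-valued map of $T$ is homotopic to a fixed point free map or to a monotone map. If $f$ is monotone, then*
$$N(f)=\sum_{K}|K\cdot\Delta|,\qquad MF(f)=\mathrm{wr}(L,\Delta)=\mathrm{cr}_\gamma(\beta),$$
*where $K$ runs over the components of $L$. The minimum is attained by a smooth map with only nondegenerate fixed points.*

The crossing number of any closed braid is the minimum number of an explicitly associated map (Corollary 4.3). So the two minimization problems are equivalent.

For $n=2$ there is a closed formula. Let $q:T'\to T$ be the identity if $f$ is split, and otherwise the double cover on which $f$ splits. Let $e\in\{1,2\}$ be its degree, and write $fq=\{f_1,f_2\}$. The map $f_2-f_1:T'\to T\setminus\{0\}$ induces a homomorphism from $\mathbb Z^2$ to a free group, whose image is cyclic. Choose a basis $a,b$ of $\pi_1T'$ with $a$ in the kernel. Let $w$ be the image of $b$, and put $u=(f_1-q)_*a\in\mathbb Z^2$.

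If $u=du_0$ with $u_0$ primitive and $d\geq1$, let $i(w,u)$ be $d$ times the geometric intersection number, in $T\setminus\{0\}$, of $w$ with a straight circle of direction $u_0$. Put $i(w,0)=0$.

**Theorem C.** *For every 2-valued map $f$ of $T$,*
$$MF(f)=\max\{N(f),\ i(w,u)/e\}.$$

**Example.** Let $m\ge1$, let $w(x)=\big((m+\tfrac14)\cos2\pi x,\ \tfrac14\sin2\pi x\big)$, and put
$$f(x,y)=\{(x+\tfrac12,0),\ (x+\tfrac12,0)+w(x)\}.$$
Then $N(f)=0$ and $u=(0,-1)$. The map has $4m$ fixed points, one for each crossing of $w$ with the circle $\{\frac12\}\times S^1$. Each arc of $w$ between consecutive crossings either joins the two sides of this circle or goes around the puncture. So $i(w,u)=4m$, and no homotopy lowers the number of fixed points.

**Theorem D.** *There is an algorithm that computes $MF(f)$ for an $n$-valued map of $T$ from the two commuting braids $f_*(1,0),f_*(0,1)\in\pi_1D_n(T)$.*

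With [S2, Br, DW2], these theorems determine $MF(f)$ for every $n$-valued map of every nilmanifold. For the other surfaces in Theorem A we obtain lower bounds for particular maps, not a general formula.

Section 2 shows that singular tori cannot avoid a closed braid more efficiently than embedded ones. Section 3 proves the normal form that reduces the fixed point problem from dimension four to dimension three. Sections 4–7 prove Theorems B, C, A and D, in that order.

## 2. Singular tori and closed braids

Let $L\subset M=T\times S^1$ be the closed braid of $\beta$, and let $F=\gamma\times S^1$.

**Theorem 2.1.** *We have $\mathrm{wr}(L,F)=\mathrm{cr}_\gamma(\beta)$. If $\sigma:T\to M$ is continuous and $\sigma_*\pi_1T$ is a subgroup of finite index $d$ in $\pi_1F$, then*
$$\#\sigma^{-1}(L)\ge d\cdot\mathrm{wr}(L,F).$$

Points of $\sigma^{-1}(L)$ are counted without multiplicity. The statement is analogous to Gabai's equality of the singular and embedded Thurston norms [Ga], but here the genus must remain one.

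We use three known results.

**(T1)** (McCullough [Mc].) Let $X$ be a connected 3-manifold with finitely generated fundamental group, and let $B\subset\partial X$ be a compact surface. There is a compact connected 3-submanifold $K\subset X$ with $K\cap\partial X=B$ such that $\pi_1K\to\pi_1X$ is an isomorphism.

**(T2)** ([He, Theorem 10.6].) The boundary of a compact orientable 3-manifold with fundamental group $\mathbb Z^2$ consists of two tori and possibly some spheres. Each torus carries the whole fundamental group.

**(T3)** (Schoen–Yau [SY]; Freedman–Hass–Scott [FHS, §§5–6].) In a Riemannian 3-torus, the homotopy class of a $\pi_1$-injective embedded torus contains a map of least area. Every such map is an embedding, and any two have equal or disjoint images.

The first lemma removes multiplicities. It is a variant of Papakyriakopoulos's tower argument.

**Lemma 2.2.** *Let $\sigma$ be as in Theorem 2.1, with $\#\sigma^{-1}(L)=k<\infty$. Then $\sigma$ is homotopic to a smooth map transverse to $L$ with at most $k$ preimages of $L$.*

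*Proof.* Let $V$ be a closed tubular neighbourhood of $L$, and let $X=M\setminus\operatorname{int}V$. Choose disjoint discs $U_1,\dots,U_k\subset T$ around the points of $\sigma^{-1}(L)$ that are mapped into $V$. Let $W=T\setminus\bigcup\operatorname{int}U_i$.

Push $\sigma|W$ radially into $X$. Each loop $\sigma|\partial U_i$ now lies in $\partial V$ and is null-homotopic in $V$. So it is homotopic in $\partial V$ to a power of a meridian. We may therefore assume that
$$\sigma(W)\subset X,\qquad \sigma(U_i,\partial U_i)\subset(\delta_i,\mu_i),$$
where the $\delta_i$ are disjoint meridian discs of $V$ and $\mu_i=\partial\delta_i$. These changes preserve $\sigma_*$, and hence the homotopy class, since $M$ is aspherical.

Form a complex $Z_0$ by attaching $W$ to the circles $\mu_i$ along the maps $\sigma|\partial U_i$. Let $Z=Z_0\cup\bigcup\delta_i$. Collapsing each $U_i$ and each $\delta_i$ to a point shows that the natural map $T\to Z$ is a homotopy equivalence.

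Let $\hat X\to X$ be the cover corresponding to the image of $\pi_1Z_0$. The map $Z_0\to X$ lifts to a $\pi_1$-surjective map into $\hat X$. In particular the $\mu_i$ lift to disjoint simple closed curves $\hat\mu_i\subset\partial\hat X$. Apply (T1) with $B$ a union of thin annuli around these curves. Attach $k$ two-handles to the resulting core along $B$, and call the result $Y$.

The manifold $Y$ is compact and orientable. Mapping its handles to neighbourhoods of the $\delta_i$ gives an immersion $j:Y\to M$. The set $j^{-1}(L)$ consists of the $k$ cocore arcs of the handles.

The group $\pi_1Y=\pi_1\hat X/\langle\!\langle\hat\mu_1,\dots,\hat\mu_k\rangle\!\rangle$ is a quotient of $\pi_1Z=\pi_1T$. The composite $\pi_1T\to\pi_1Y\to\pi_1M$ is $\sigma_*$, which is injective. So $\pi_1T\to\pi_1Y$ is an isomorphism.

The cocore arcs have $2k$ endpoints. One of the two boundary tori given by (T2) therefore contains at most $k$ of them. The restriction of $j$ to that torus, suitably parametrized, is the required map. ∎

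**Lemma 2.3.** *Give $M$ any Riemannian metric, and let $\sigma$ be a smooth map as in Theorem 2.1. There is an embedded torus $E$ homologous to $F$ with $d\operatorname{Area}(E)\le\operatorname{Area}(\sigma)$.*

*Proof.* Write $M=F\times S^1$. Let $\tilde F\to F$ be the $d$-fold cover determined by $\sigma_*$, with deck group $G$. Then $\sigma$ lifts to a map into $\tilde F\times S^1$ that is homotopic to an embedding. By (T3) there is a least area embedded torus $\tilde E$ in this class, and its $G$-translates are equal or disjoint.

Lift $\tilde E$ to $\tilde F\times\mathbb R$, where it separates the two ends. An element of $G$ that moved this lift off itself would move it strictly towards one end, and so would have infinite order. Hence $\tilde E$ is $G$-invariant, and $G$ preserves its sides. Take $E=\tilde E/G$. ∎

**Proof of the inequality in Theorem 2.1.** We choose a metric in which area approximates intersection number, in the spirit of Jaco and Rubinstein [JR].

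By Lemma 2.2 we may assume that $\sigma$ is smooth and transverse to $L$, with $k$ preimages. Choose a tubular neighbourhood $L\times\mathbb D$ so thin that every parallel copy $L_z=L\times\{z\}$ also has $k$ preimages. Let $\varphi\ge0$ be a smooth function supported in the interior of $\mathbb D$, with integral 1. Fix a metric $g_0$ on $M$ and put
$$g_\epsilon=\epsilon g_0+\varphi(z)|dz|^2.$$
For every smooth map $h:T\to M$, the area formula gives
$$\operatorname{Area}_{g_\epsilon}(h)\ge\int_{\mathbb D}\#h^{-1}(L_z)\,\varphi(z)\,dA(z).$$
For fixed $h$, the left side tends to the right side as $\epsilon\to0$.

Choose $\epsilon$ with $\operatorname{Area}_{g_\epsilon}(\sigma)<k+1$, and let $E$ be given by Lemma 2.3. Each $L_z$ is isotopic to $L$, and almost every $L_z$ is transverse to $E$. So $\operatorname{Area}_{g_\epsilon}(E)\ge\mathrm{wr}(L,F)$. Thus $d\cdot\mathrm{wr}(L,F)<k+1$, as required. ∎

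**Proof that $\mathrm{wr}=\mathrm{cr}$.** Freely homotopic loops give isotopic closed braids, so $\mathrm{wr}\le\mathrm{cr}$.

Conversely, let $E$ be an embedded torus homologous to $F$ that meets $L$ transversely in $k$ points. Since $H_2(M)=\Lambda^2\pi_1M$, the inclusion maps $\pi_1E$ isomorphically onto $\pi_1F$.

Perturb $E$ so that $t|E$ is a circle-valued Morse function with distinct critical values, and so that no point of $E\cap L$ lies at a critical level. Cut $E$ along one regular level and along levels just above and below each critical level. The pieces are discs, annuli without critical points, and thin pairs of pants disjoint from $L$.

Each cutting circle is either inessential in both $E$ and its level torus, or essential in both and of slope $\gamma$. Essential circles exist, because $t$ is nontrivial on $\pi_1E$. They cut $E$ into annuli. Each of these annuli is of one of two kinds:

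- an annulus swept out by level circles;
- a thin pair of pants $\Pi$, with one boundary circle capped by a disc $D\subset E$.

Consider the second kind. The surface $\Pi$ is a neighbourhood of a figure eight in a critical level. Along the figure eight there is a vector field transverse to both $E$ and the levels. Slide $\Pi$ along this field onto a pair of pants $\Pi'$ in the critical level. The slide avoids $L$ and moves each boundary circle through simple closed curves lying in levels.

The inessential boundary circle of $\Pi'$ bounds a disc $D'$ in the critical level, and $\Pi'\cup D'$ is an embedded annulus. Orient $L$ by increasing $t$. Since $\pi_2M=0$, the discs $D$ and $D'$ have the same algebraic intersection with $L$, up to sign. All intersections of $L$ with $D'$ have the same sign. Hence
$$\#(D'\cap L)\le\#(D\cap L).$$
Replace $\Pi\cup D$ by $\Pi'\cup D'$ together with the tracks of its two boundary circles. The new annulus is homotopic to the old one relative to the boundary, and it is swept out by simple closed curves lying in levels.

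We obtain a map
$$\gamma\times S^1\to M,\qquad(x,r)\mapsto(c_r(x),\tau(r)),$$
homotopic to a parametrization of $E$. It has at most $k$ preimages of $L$, and each $c_r:\gamma\to T$ is an embedding. With suitable orientations, $c_r$ is homotopic to the inclusion and $\tau$ has degree one. There is a flow on $M$ that preserves $L$ and increases $t$ at unit speed. Using it, we arrange that $\tau(r)=r$.

By isotopy extension, $c_r=h_r|\gamma$ for a path $h_r\in\mathrm{Diff}_0(T)$, $0\le r\le1$. The diffeomorphism $h_0^{-1}h_1$ fixes $\gamma$ pointwise and acts trivially on homology. So it is isotopic to the identity relative to $\gamma$, and we may assume that $h_1=h_0$.

The group $\mathrm{Diff}_0(T)$ deformation retracts onto the translations. So the class of the loop $h_r$ is that of $r\mapsto c_r(0)$. This is a multiple of $\gamma$, since $\pi_1E=\pi_1F$. Precomposing with translations along $\gamma$ makes the loop null-homotopic without changing $h_r(\gamma)$. Then $r\mapsto h_r^{-1}(\beta(r))$ is freely homotopic to $\beta$ and crosses $\gamma$ at most $k$ times. ∎

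## 3. A normal form

Given $f:T\to D_n(T)$, put $g(x)=f(x)-x$. Fixed points of $f$ are *roots* of $g$, that is, points with $0\in g(x)$. Thus $MF(f)=MR(g)$, the least number of roots in the homotopy class of $g$.

Call a smooth map $g$ *directed* if there are primitive $a$ and $\xi$ such that $\partial_a(\xi g_i)$ never vanishes, for every local branch $g_i$. So $f$ is monotone exactly when $g$ is directed.

**Proposition 3.1.** *Every map $g:T\to D_n(T)$ is homotopic to a root-free map or to a directed map.*

We recall some standard facts [FM, BLM, Iv]. The space $D_n(T)$ is aspherical. Let $P=g(0)$, and let $\mathrm{Mod}(T,P)$ be the mapping class group. There is an exact sequence
$$\mathbb Z^2\to\pi_1(D_n(T),P)\to\mathrm{Mod}(T,P)\to SL_2(\mathbb Z),$$
in which the first map gives the central *translation loops* $t\mapsto P+tv$.

A *multicurve* is a nonempty union of disjoint, pairwise non-isotopic simple closed curves in $T\setminus P$, none of which bounds a disc containing fewer than two points of $P$. A mapping class that is neither periodic nor pseudo-Anosov has a canonical reducing multicurve, which its centralizer preserves. The centralizer of a pseudo-Anosov class is virtually cyclic.

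*Proof.* Let $\rho:\mathbb Z^2\to\mathrm{Mod}(T,P)$ be the monodromy of $g$, and let $A$ be its image. Every element of $A$ acts trivially on $H_1(T)$. We argue by induction on $n$. The case $n=1$, where $A$ is trivial, falls under Case 1 below.

We use the following consequence of asphericity.

> $(*)$ Let $Y\to D_n(T)$ be a based map that is injective on $\pi_1$. Suppose that the image of $\pi_1Y$ contains the translation loops and, for each $\alpha\in A$, a loop with monodromy $\alpha$. Then $g$ factors through $Y$ up to homotopy.

Indeed, $g_*$ then lifts to $\pi_1Y$, and two commuting elements of $\pi_1Y$ define a map $T\to Y$.

**Case 1: $A$ preserves a multicurve with a component that is essential in $T$.**

Let $\Gamma$ be the union of the components that are essential in $T$, say $r$ in number. After an ambient isotopy, $\Gamma=\{z:r\xi(z)=0\}$ for a primitive character $\xi$. Use linear coordinates $(z_1,z_2)$ with $\xi=z_2$. Put
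$$Y=\{(\theta,Q)\in S^1\times D_n(T):\theta\notin r\xi(Q)\}.$$
This is a bundle over $S^1$ with fibre $D_n(T\setminus\Gamma)$. We check $(*)$ for the projection $Y\to D_n(T)$.

Suppose that a loop in $Y$ becomes trivial in $D_n(T)$. Its strands are closed and null-homotopic in $T$, so its $\theta$-coordinate has degree zero. The loop is therefore homotopic to a product of pure braids in the annuli of $T\setminus\Gamma$. Keep only the strands in one annulus, and lift the null-homotopy to the infinite cyclic cover of $T$ associated with that annulus. This cover is the annulus with collars attached, so the factor is trivial. Hence the projection is injective on $\pi_1$.

Translation loops clearly lift to $Y$. Let $h$ be a diffeomorphism that represents an element of $A$ and preserves $\Gamma$. It preserves the orientations and the cyclic order of the circles of $\Gamma$. After composition with a translation, it is isotopic, preserving $\Gamma$, to a shear $(z_1,z_2)\mapsto(z_1+\psi(z_2),z_2)$. Here $\psi$ has degree zero, because $h$ acts trivially on homology. So there is an isotopy $h_t$ from the identity to $h$ for which every $h_t(\Gamma)$ is a translate of $\Gamma$. The loop $h_t(P)$ lifts to a loop in $Y$. This verifies $(*)$.

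We may thus assume that there is a map $\theta:T\to S^1$ with $\theta(x)\notin r\xi(g(x))$ for all $x$. Translating the configurations $g(x)$ continuously in the $z_2$ direction, we make $\theta$ a homomorphism. Then we make $g$ smooth.

If $\theta=0$, then $g$ is root-free. Otherwise write $r\xi g_i=\theta+\eta_i$ with $0<\eta_i<1$. Compress each of the $r$ annuli in the $z_2$ direction, so that $\eta_i$ is replaced by $\epsilon\eta_i$. Choose a primitive $a$ with $\partial_a\theta\ne0$. For small $\epsilon$ the resulting map is directed.

**Case 2: $A$ preserves a multicurve all of whose components bound discs in $T$.**

Take the maximal discs, and add a small disc around each point of $P$ outside them. This gives an invariant family of $m<n$ disjoint discs covering $P$.

Let $Y$ be the space of configurations $\bar Q\in D_m(T)$ in which each $z\in\bar Q$ is labelled by a nonempty finite subset $Q_z$ of the open unit disc, with $\sum|Q_z|=n$. Map $Y$ to $D_n(T)$ by sending such a point to
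$$\bigcup_{z\in\bar Q}\big(z+\epsilon(\bar Q)Q_z\big),$$
where $\epsilon$ is a sufficiently small positive continuous function. After an ambient isotopy, our discs are the round discs belonging to a base point of $Y$. We check $(*)$.

A loop in the kernel of $\pi_1Y\to\pi_1D_n(T)$ is pure. So it is a loop in $\mathrm{Conf}_m(T)\times\prod_j\mathrm{Conf}_{n_j}(\operatorname{int}\mathbb D)$. Keeping one strand from each disc shows that its first factor is trivial. Keeping the strands of a single disc and lifting the null-homotopy to $\mathbb R^2$ then shows that each remaining factor is trivial.

Translation loops lift to $Y$. Let $h$ represent an element of $A$ and permute the discs. There is an isotopy preserving the discs from $h$ to a diffeomorphism $h'$ that is a translation on each disc. Let $h'_t$ be an isotopy from the identity to $h'$. The path $h'_t(P)$, followed by a path inside the discs, is a loop with monodromy $[h]$. Homotope this loop by shrinking the points of each disc towards its centre before applying $h'_t$, and expanding them afterwards. With enough shrinking, each cluster stays arbitrarily close to the track of its centre, so the loop comes from $Y$. This verifies $(*)$.

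So $g$ factors through a map $T\to Y$, lying over some $\bar g:T\to D_m(T)$. The projection $Y\to D_m(T)$ is a smooth fibre bundle. By induction and homotopy lifting, we may assume that $\bar g$ is root-free or directed, and that $\bar g$ and its lift are smooth. Now replace the function $\epsilon$ by a very small constant. The branches of $g$ become arbitrarily $C^1$-close to branches of $\bar g$. So $g$ is root-free or directed.

**Case 3: $A$ preserves no multicurve.**

Every element of $A$ is periodic or pseudo-Anosov, so $A$ is finite or virtually infinite cyclic. Hence $\rho$ is not injective, and there is a basis $a,b$ of $\mathbb Z^2$ such that $\rho(a)$ has finite order.

By Nielsen's theorem, $\rho(a)$ is represented by a diffeomorphism of finite order. This preserves a flat metric on $T$ and acts trivially on homology, so it is a translation for that metric. After an ambient isotopy, $\rho(a)$ is represented by the translation $\tau_u$, where $u\in\mathbb Q^2$ and $P+u=P$.

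Let $h$ be the extremal quasiconformal self-map of $(T,P)$ in the class $\rho(b)$. The map $\tau_uh\tau_u^{-1}$ lies in the same class and has the same dilatation. By Teichmüller's uniqueness theorem it equals $h$.

Thus $h$ descends to the torus $T/\langle\tau_u\rangle$. There it acts trivially on homology, so it is isotopic to the identity. Lift this isotopy and prefix a path of translations. We get an isotopy $h_t$ from the identity to $h$ that commutes with $\tau_u$.

The loop $\beta(t)=h_t(P)$ is $\tau_u$-invariant, and we may smooth it in the quotient torus. The map
$$g'(sa+tb)=su+\beta(t)$$
is well defined and has monodromy $\rho$. So $g'_*$ and $g_*$ differ on $a$ and on $b$ by translation loops. Adding an integer vector to $u$, and a term $tv$ with $v\in\mathbb Z^2$ to $\beta(t)$, we arrange that $g'\simeq g$.

If $u\ne0$ in $\mathbb R^2$, then $g'$ is directed: choose $\xi$ with $d\xi(u)\neq0$. If $u=0$, the values of $g'$ lie on finitely many smooth curves, so some translate of $g'$ is root-free. ∎

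## 4. Proof of Theorem B

Let $C=\{(x,z):z\in g(x)\}\subset T\times T$ be the graph of $g$. The next lemma is a version of a principle of Brooks [Bk].

**Lemma 4.1.** *For a finite covering $q:T\to T$, the number $MR(gq)$ is the minimum of $\#\sigma^{-1}(C)$ over all maps $\sigma:T\to T\times T$ homotopic to $(q,0)$.*

*Proof.* Given $\sigma=(\sigma_1,\sigma_2)$, the map $x\mapsto g(\sigma_1(x))-\sigma_2(x)$ is homotopic to $gq$, and its root set is $\sigma^{-1}(C)$.

Conversely, let $g_t$ be a homotopy starting at $gq$. The map
$$\mathrm{Homeo}(T)\times D_n(T)\to D_n(T)^2,\qquad(h,Q)\mapsto(Q,h(Q)),$$
is a fibre bundle. So there is a continuous family of homeomorphisms $h_{x,t}$ with $h_{x,0}=\mathrm{id}$ and $h_{x,t}(g(qx))=g_t(x)$. Put $\sigma(x)=(qx,h_{x,1}^{-1}(0))$. Then $\sigma\simeq(q,0)$, and $\sigma^{-1}(C)$ is the root set of $g_1$. ∎

**Proof of Theorem B.** The first assertion is Proposition 3.1. Suppose that $g$ is directed. The change of coordinates $(x,z)\mapsto(x,z-x)$ turns the objects of the theorem into
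$$M=T\times\ker\xi,\qquad L=C\cap M,\qquad\Delta=T\times\{0\}.$$

The map $(x,z)\mapsto\xi(z)$ is a submersion on both $T\times T$ and $C$. So the pair $(T\times T,C)$ is a fibre bundle over $S^1$ with fibre $(M,L)$. Its infinite cyclic cover is $(M,L)\times\mathbb R$.

Let $q$ be a $d$-fold covering and let $\sigma\simeq(q,0)$. Then $\sigma$ lifts to $M\times\mathbb R$. Projecting to $M$ gives a map $\sigma'$ with $\sigma'^{-1}(L)=\sigma^{-1}(C)$, and $\sigma'_*\pi_1T$ has index $d$ in $\pi_1\Delta$. By Lemma 4.1 and Theorem 2.1,
$$MR(gq)\ge d\cdot\mathrm{wr}(L,\Delta).\tag{1}$$

Conversely, an embedded torus realizing $\mathrm{wr}(L,\Delta)$ has a parametrization $\sigma:T\to M\subset T\times T$ homotopic to $(\mathrm{id},0)$. It is transverse to $C$. The first part of the proof of Lemma 4.1 turns it into a smooth map homotopic to $g$ with exactly $\mathrm{wr}(L,\Delta)$ roots, all nondegenerate. Together with (1) for $d=1$ and Theorem 2.1, this proves the formula for $MF(f)$.

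The components $C_j$ of $C$ are tori. The number $N(f)$ is the sum, over the components of the graph of $f$, of the Nielsen coincidence numbers of the two projections [S1, GMV]; see also [DW2]. For two maps between 2-tori, the Nielsen coincidence number is the absolute degree of their difference. Hence, for any $n$-valued map of $T$,
$$N(f)=\sum_j|C_j\cdot\Delta|.\tag{2}$$
In the monotone case, $L\cap C_j$ is a fibre of the fibration $C_j\to S^1$. It consists of coherently oriented parallel circles. These are homologous in $T\times T$, and therefore in $M$. So they have equal intersection numbers with $\Delta$ in $M$, with sum $\pm C_j\cdot\Delta$. The formula for $N(f)$ follows. ∎

**Corollary 4.2.** *For every $g:T\to D_n(T)$ and every $d$-fold covering $q:T\to T$, we have $MR(gq)=d\,MR(g)$.*

*Proof.* The inequality $\le$ is obvious. The reverse follows from Proposition 3.1 and (1). ∎

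**Corollary 4.3.** *Let $\beta$ be any smooth loop in $D_n(T)$. Let $u=du_0$ with $u_0\in\mathbb Z^2$ primitive and $d\ge1$, and let $\gamma$ be the circle subgroup of direction $u_0$. Then $g(s,t)=su+\beta(t)$ satisfies $MR(g)=d\,\mathrm{cr}_\gamma(\beta)$.*

*Proof.* Each crossing of $\beta$ with $\gamma$ gives exactly $d$ roots. Minimizing over the free homotopy class of $\beta$ proves $\le$.

For the reverse inequality, consider the map $((s,t),z)\mapsto(z-su,t)$. The preimage of the closed braid is $C$, and $T\times\{0\}$ covers $\gamma\times S^1$ with degree $d$. Apply Lemma 4.1 and Theorem 2.1. ∎

## 5. Proof of Theorem C

Take coordinates $(x,y)$ on $T$ with $\gamma=\{y=0\}$, and let $\gamma'=\{y=\frac12\}$.

**Lemma 5.1.** *Let $\beta=\{p_1,p_2\}$ be a pure two-strand braid, and let $e_j$ be the degree of the $y$-coordinate of $p_j$. Let $I$ be the geometric intersection number of $w=p_2-p_1$ with $\gamma'$ in $T\setminus\{0\}$. Then*
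$$\mathrm{cr}_\gamma(\beta)=\max\{|e_1|+|e_2|,\ I\}.$$

*Proof of the lower bound.* Suppose that the strands cross $\gamma$ a total of $k$ times, transversely and at distinct times. Clearly $k\ge|e_1|+|e_2|$.

Let $\bar y_j\in[0,1)$ be the height of $p_j$, and let $\eta=\bar y_2-\bar y_1$. Between crossing times, $\eta$ is a continuous lift of the height of $w$. So these arcs of $w$ lift to the punctured annulus
$$\Omega=\big(S^1\times(-1,1)\big)\setminus\{(0,0)\}.$$
At a crossing time exactly one strand has height $0$. So $w\notin\gamma$ at that time, and $\eta$ jumps between $(0,1)$ and $(-1,0)$.

At each crossing time, insert into $w$ a vertical path to $\gamma'$ and back, inside $T\setminus\gamma$. Now $w$ is a concatenation of $k$ arcs, each of which lifts to $\Omega$ with endpoints at heights $\pm\frac12$. Each lifted arc can be homotoped in $\Omega$, relative to its endpoints, so that its interior has height in $(-\frac12,\frac12)$. The resulting loop meets $\gamma'$ in $k$ points. If $k=0$, the whole loop lifts to $\Omega$ and is compressed in the same way. So $I\le k$.

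*Proof of the upper bound.* Since $\mathrm{Conf}_2(T)\cong T\times(T\setminus\{0\})$, the class of $\beta$ is determined by the free homotopy class of $w$ and the homology class of $p_1$. Horizontal translation loops do not affect crossings. So it suffices to realize the given $w$ and the given sum $e_1+e_2$. Note that $e_2-e_1$ is the algebraic intersection number of $w$ with $\gamma'$. Hence
$$|e_1-e_2|\le I,\qquad e_1+e_2\equiv I\pmod 2.$$

Choose $w$ to cross $\gamma'$ transversely exactly $I$ times. Between these times write its height as $\eta\in(-\frac12,\frac12)$. Place $p_1$ at height $\frac12-\frac\eta2$ and $p_2=p_1+w$ at height $\frac12+\frac\eta2$. Neither strand meets $\gamma$.

When $w$ crosses $\gamma'$, the prescribed heights $\frac14$ and $\frac34$ are interchanged. At that moment pause $w$, and translate both points vertically by $\frac12$ or by $-\frac12$. This creates exactly one crossing, whose sign we may choose.

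So with $I$ crossings we realize every value of $e_1+e_2$ in $[-I,I]$ that has the parity of $I$. A full vertical translation adds two crossings of the same sign. Thus
$$\mathrm{cr}_\gamma(\beta)\le\max\{|e_1+e_2|,I\}\le\max\{|e_1|+|e_2|,I\}.\qquad∎$$

**Proof of Theorem C.** Write $gq=\{g_1,g_2\}$, where $g_j=f_j-q$. By Corollary 4.2 and (2),
$$e\,MF(f)=MR(gq),\qquad e\,N(f)=|\deg g_1|+|\deg g_2|.$$
Put $v=g_{1*}b$. Since $T\times(T\setminus\{0\})$ is aspherical, $gq$ is homotopic to
$$sa+tb\mapsto su+\{tv,\ tv+w(t)\}.$$
If $u=0$, a translate of this map is root-free, and both sides of the formula vanish. Otherwise $u=du_0$ and $|\deg g_j|=d|e_j|$, with $\gamma$ of direction $u_0$. Corollary 4.3 and Lemma 5.1 give
$$MR(gq)=\max\{e\,N(f),\ i(w,u)\}.\qquad∎$$

## 6. Proof of Theorem A

**Construction.** Since $\pi_1S$ is infinite, there are a simple closed curve $c\subset\operatorname{int}S$ and a map $\theta:S\to S^1$ of degree one on $c$. Indeed, take:

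- a nonseparating curve, if $S$ is orientable of positive genus;
- a boundary-parallel curve, if $S$ is planar;
- the core of a crosscap in the standard presentation, if $S$ is nonorientable.

A neighbourhood of $c$ has the form
$$V=\big(\mathbb R\times[-1,1]\big)\big/\big((x,y)\sim(x+1,\varepsilon y)\big),\qquad\varepsilon=\pm1.$$
We may assume that $\theta=x$ on $V$.

Fix $m\ge1$. Choose a path $w:[0,1]\to\mathbb R\times(-1,1)$ from $(0,\frac12)$ to $(0,\frac\varepsilon2)$ that meets the horizontal axis transversely, exactly at the following abscissae and in this order:

- $-\frac12,\ 2m+\frac12$, if $\varepsilon=1$;
- $-\frac12,\ \frac12,\ 2m+\frac12$, if $\varepsilon=-1$.

Extend it to $\mathbb R$ by $w(t+1)=\operatorname{diag}(1,\varepsilon)\,w(t)$.

The path $w|[0,2]$ is a loop in $\mathbb R^2\setminus\{(0,0),(2m,0)\}$. For suitably oriented free generators $\alpha_0,\alpha_1$ encircling the two points, its conjugacy class is
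$$(\alpha_0\alpha_1^{-1})^2\ \text{ if }\varepsilon=1,\qquad \alpha_0\alpha_1\alpha_0^{-1}\alpha_1^{-1}\ \text{ if }\varepsilon=-1.$$
Neither is conjugate to a power of $\alpha_0$ or of $\alpha_1$. Therefore:

> $(**)$ Every loop freely homotopic to $w|[0,2]$ in this twice punctured plane meets each of the $m$ lines $x=1,3,\dots,2m-1$.

Choose distinct numbers $c_3,\dots,c_n\in(0,\frac12)$. Define loops $\beta_j:S^1\to V$ by
$$\beta_1(t)=[(t,0)],\qquad\beta_2(t)=[(t,0)+w(t)],\qquad\beta_j(t)=[(t+c_j,0)]\quad(j\ge3).$$
These $n$ points are distinct for every $t$, because $w$ meets the axis only at half-integers. Put $f_j=\beta_j\circ\theta$ and $f=\{f_1,\dots,f_n\}$.

Each $f_j$ is homotopic to the fixed point free map $z\mapsto[(\theta(z)+\frac12,0)]$. So $N(f)=0$. We show that $MF(f)\ge m/2$, which proves the theorem.

**Lower bound.** Let $f^\tau$, $0\le\tau\le1$, be a homotopy from $f$ to a map with $\ell$ fixed points. The homotopy is split, and we keep only its first two branches.

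Attach an open collar to $\partial S$, and let $\hat S$ be the cover of the resulting surface corresponding to $\pi_1V$. Identify
$$\hat S=\mathbb R^2\big/\big((x,y)\sim(x+1,\varepsilon y)\big),$$
extending the coordinates on the compact lift of $V$. Let $p:\hat S\to S$ be the covering projection followed by the retraction of the collar.

The homotopies $f_j^\tau$ lift to homotopies $\hat f_j^\tau:S\to\hat S$ that start in $V$. The two lifts are everywhere distinct. By compactness their images lie in $\{|y|\le H\}$ for some $H\ge1$.

Consider the 2-valued self-maps $\{\hat f_1^\tau p,\hat f_2^\tau p\}$ of $\hat S$. If $z=\hat f^1_j(pz)$, then $pz=f^1_j(pz)$. The point $pz$ determines $j$, and hence $z$. So at $\tau=1$ there are at most $\ell$ fixed points. Since $\theta p$ is homotopic to the coordinate $x$, the map at $\tau=0$ is homotopic, through maps with values in $V$, to $(x,y)\mapsto\{\beta_1(x),\beta_2(x)\}$.

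Lift the combined homotopy to the double cover $\mathbb R/2\mathbb Z\times\mathbb R$, starting from
$$\Phi(x,y)=\{(x,0),\ (x,0)+w(x)\}.$$
The final map has at most $2\ell$ fixed points.

Embed the annulus $\{|y|\le H\}$ in the torus $T'=\mathbb R/2\mathbb Z\times\mathbb R/4H\mathbb Z$. Precompose the homotopy with a retraction of $T'$ onto this annulus that preserves $x$. This creates no new fixed points. Hence $\Phi$, viewed as a 2-valued map of $T'$, satisfies $MF(\Phi)\le2\ell$.

Apply Theorem C to $\Phi$. Here $u$ is a primitive vertical vector, and the difference of the branches gives the loop $w|[0,2]$. A homotopy of this loop in $T'\setminus\{0\}$ lifts to the plane and avoids $(0,0)$ and $(2m,0)$. So $(**)$ gives $i(w,u)\ge m$. Therefore $2\ell\ge MF(\Phi)\ge m$.

The last assertion of Theorem A follows by combining this with [GG1, BCES]. ∎

## 7. Proof of Theorem D

We use two known algorithms.

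**(A1)** For a mapping class of a punctured surface, one can find a possibly empty reducing multicurve on whose complementary pieces the return maps are periodic or pseudo-Anosov, and decide which occurs on each piece [BH].

**(A2)** Let $X$ be a compact orientable 3-manifold with nonempty boundary and with no essential sphere, disc, annulus or torus. Given $k$, one can construct a finite list containing, up to isotopy, all connected two-sided incompressible and boundary-incompressible surfaces in $X$ with $-\chi\le k$ (Haken's theory; see [Ma, §6.3]). This applies to pseudo-Anosov mapping tori.

**Step 1: finding the closed braid.** By Corollary 4.2 we may pass to a finite cover and assume that $g$ is split.

Enumerate the $n$-tuples of maps of the form "integer linear map plus trigonometric polynomial with rational coefficients". These are $C^1$-dense. Having distinct branches, being root-free and being directed are strict inequalities on a compact set. When true, they can be verified by a finite computation. The two braids of such a map can be computed, and their simultaneous conjugacy to the given pair is semidecidable.

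By Proposition 3.1, this search finds a root-free or directed representative of $g$. In the first case the answer is 0. In the second, we read off the closed braid $L$, and it remains to compute $\mathrm{wr}(L,F)$.

**Step 2: taking a power.** Replacing $\beta$ by $\beta^d$ multiplies the wrapping number by $d$. One inequality follows by lifting a torus to the cyclic cover. The other follows by projecting a torus and applying Theorem 2.1.

So by (A1) we may assume that $\beta$ is pure, that its monodromy preserves each reducing curve and each piece, and that on each piece it is the identity or pseudo-Anosov. The reducing curves sweep out disjoint tori in $M\setminus L$.

**Step 3: removing cables.** The maximal discs bounded by reducing curves sweep out solid tori. Replace the strands in each solid torus by its core, weighted by the number of strands replaced. Give all other strands weight one, and call the weighted link $L'$.

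The weighted wrapping number of $L'$ equals $\mathrm{wr}(L,F)$. For one inequality, make the solid tori thin. For the other, start with any torus $E$, and keep in each solid torus the strand that meets $E$ least often. The remaining link is isotopic to $L'$.

**Step 4: cutting along walls.** If there are no remaining reducing curves, go to Step 5. Otherwise they sweep out parallel $\pi_1$-injective tori, which we call *walls*. These cut $M$ into *chambers* homeomorphic to $T\times[0,1]$. If $F$ is homologous to a wall up to sign, the answer is 0.

Otherwise $F$ meets a wall $W$ homologically in $r\lambda$, where $r\ge1$ and $\lambda$ is primitive. Let $\omega_j$ be the least weighted intersection of $L'$ with an embedded annulus of slope $\lambda$ joining the two sides of the $j$-th chamber. We claim that
$$\mathrm{wr}(L,F)=r\sum_j\omega_j.$$

Take a minimizing torus. Remove its inessential circles of intersection with the walls by innermost disc replacements. These add no intersections with $L'$. The remaining circles have slope $\lambda$ and cut the torus into annuli. By homology, at least $r$ of these annuli cross each chamber. This proves $\ge$.

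For $\le$, take $r$ parallel copies of a minimizing annulus in each chamber, and join them across collars of the walls. The class of the resulting surface differs from $[F]$ by a multiple of $[W]$. Shifting the matching across one wall by one sheet changes the class by $\pm[W]$. So we obtain a disjoint union of homologically nontrivial tori in the primitive class $[F]$. These tori are parallel, so any one of them represents $\pm[F]$. This proves the claim.

**Step 5: one piece.** It remains to minimize the weighted intersection with $L'$ over annuli in one chamber, or over tori in $M$ if there are no walls.

If the monodromy of the piece is the identity, then $L'$ consists of parallel straight circles in a product. A linear surface is minimizing, and the minimum is the weighted sum of the absolute algebraic intersection numbers.

Otherwise the exterior $X$ of $L'$ in the chamber, or in $M$, is a pseudo-Anosov mapping torus. Let $E$ be a minimizing surface. Then $E\cap X$ is incompressible. Indeed, the boundary of a compressing disc would bound a disc in $E$ that meets $L'$, and replacing that disc would lower the count.

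The boundary of $X$ consists of tori, and $E\cap X$ is not a boundary-parallel annulus. So $E\cap X$ is also boundary-incompressible. Finally, $-\chi(E\cap X)=\#(E\cap L')$, which is at most the weighted count of any one competing surface.

Thus $E\cap X$ occurs in a finite list given by (A2). Keep the members of the list that cap off along meridians to a torus homologous to $F$, respectively to an annulus of slope $\lambda$ crossing the chamber. Their least weighted count is the required minimum. ∎
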